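\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Mallows permutation models with $L^1$ and $L^2$ distances:
a short proof of logarithmic mixing for hit and run algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Mallows permutation models with $L^1$ and $L^2$ distances can be sampled
by hit and run algorithms. Zhong proved that these chains on $S_n$ mix in
order $\log n$ steps when the scale parameter $\beta$ is a small multiple of
$1/n$ and $1/n^2$, respectively. That proof combines path coupling with an
inductively built coupling of permutations with one-sided restrictions.

We give a shorter proof, which also enlarges the range of $\beta$ by a factor
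of $4$. It rests on one deterministic fact: if two restricted permutations are
built greedily from the same preference lists, then their pointwise maximum is
injective on the places where the restrictions agree. The same fact gives the
order $\log n$ bound for the two-parameter model with $L^1$ and Cayley
distances, with no upper limit on the cycle parameter.
\end{abstract}

\section{Introduction}\label{Sect.1}

A Mallows permutation model \cite{Mal} gives each permutation a weight that
decays exponentially in its distance from a fixed center. We take the center
to be the identity $Id$, and use the $L^1$ and $L^2$ distances
\begin{equation*}
H(\sigma,\tau)=\sum_{i=1}^n|\sigma(i)-\tau(i)|,\qquad
\tilde H(\sigma,\tau)=\sum_{i=1}^n(\sigma(i)-\tau(i))^2 .
\end{equation*}
For $\beta>0$, the $L^1$ model and the $L^2$ model are the probability
measures on $S_n$ given by
\begin{equation*}
\mathbb{P}_\beta(\sigma)\propto e^{-\beta H(\sigma,Id)},\qquad
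\tilde{\mathbb{P}}_\beta(\sigma)\propto e^{-\beta\tilde H(\sigma,Id)} .
\end{equation*}

Each model has a hit and run algorithm, which alternately draws a random
threshold for every coordinate and a uniform permutation obeying these
thresholds. The main results of Zhong \cite[Theorems 3.2 and 3.4]{Zho} bound
the total variation distance to stationarity after $l$ steps by
$2n^2(16\beta n^2)^l$ for the $L^2$ model and by $2n^2(16\beta n)^l$ for the
$L^1$ model. In this paper, one short argument gives the smaller bounds
\begin{equation*}
n(4\beta n^2)^l\qquad\text{and}\qquad n(4\beta n)^l .
\end{equation*}
The second bound also holds for the two-parameter model of \cite{Zho}, which
strengthens \cite[Theorem 4.1]{Zho}. No result of \cite{Zho} is used in the
proofs.

\subsection{Sampling from the $L^1$ and $L^2$ models}\label{Sect.1.1}

The algorithm for the $L^2$ model is due to Andersen and Diaconis \cite{AD},
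and those for the $L^1$ and two-parameter models are due to Zhong \cite{Zho}.
They rely on the classical fact that permutations with one-sided restrictions
can be generated one symbol at a time; see \cite{DGH}. The scales
$\beta\asymp 1/n$ and $\beta\asymp 1/n^2$ are those at which the two models
have non-trivial permuton limits \cite{Muk}.

Other samplers have appeared since. Alimohammadi and Asgari \cite{AA} use
dynamic programming when $\beta$ is fixed, and Bou-Rabee and Wang \cite{BW}
study a discrete No-U-Turn sampler. For the hit and run algorithms, both
\cite{BW} and the survey \cite{BFW} quote the results of \cite{Zho} with the
constant $1/16$, and we know of no other proof of them.

\subsection{The method and its sources}\label{Sect.1.2}

We keep the plan of \cite{Zho}: the thresholds of two nearby states seldom
differ, and each differing threshold moves the next state by $O(n)$. In
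\cite{Zho}, the second point is the main work. A coupling for a single changed
threshold is built by induction in several phases, and the resulting
discrepancy is factored into adjacent transpositions. Two such couplings are
then glued together, and the path coupling theorem \cite{BD} is applied. The
two-parameter model needs a second coupling, with evolving marks and many
cases, and a concentration estimate.

Here all of these steps are replaced by Lemma \ref{Key}. It is deterministic,
it allows any number of thresholds to change at once, and its proof has no
induction and no cases.

The ingredients have precedents. Coupling uniform choices from two sets
through a shared random order is Broder's device \cite{Bro}. The injectivity
argument in Lemma \ref{Key} adapts Conway's proof that the pointwise better of
two stable matchings is again a matching (see \cite{Knu}). The stability of
greedy matchings under a change at one vertex is familiar from online matching
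\cite{KVV}. A different link between stable matchings and the Mallows model,
for Kendall's $\tau$, appears in \cite{AHHL}.

\bigskip

Section \ref{Sect.2} puts the two algorithms in a common form, Section
\ref{Sect.3} proves the main theorem, and Section \ref{Sect.4} treats the
two-parameter model.

We write $[n]=\{1,\dots,n\}$, and say that the \emph{symbol} $j$ occupies the
\emph{place} $i$ when $\tau(i)=j$. For $\mathbf b,\mathbf b'\in\mathbb{R}^n$,
we set
\begin{equation*}
\mathcal S(\mathbf b)=\{\tau\in S_n:\tau(i)\le b_i\text{ for all }i\},\qquad
D(\mathbf b,\mathbf b')=|\{i:b_i\ne b_i'\}| .
\end{equation*}

\section{Hit and run algorithms for the $L^1$ and $L^2$ models}\label{Sect.2}

Let $E_1,\dots,E_n$ be independent exponential variables of rate $1$. Writing
a uniform variable on $[0,x]$ as $xe^{-E_i}$, we can describe one step from
$\sigma$ of the algorithms in \cite[Section 2]{Zho} as follows.
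\begin{itemize}
\item $L^2$ model: set $b_i=\sigma(i)-E_i/(2\beta i)$, and move to a uniform
permutation $\tau$ subject to $\tau(i)\ge b_i$ for all $i$.
\item $L^1$ model: set $b_i=\max\{\sigma(i),i\}+E_i/(2\beta)$, and move to a
uniform permutation $\tau$ subject to $\tau(i)\le b_i$ for all $i$.
\end{itemize}
Both are instances of the chain that draws the thresholds
\begin{equation}\label{Thr}
b_i=\max\{\sigma(i),c_i\}+E_i/\lambda_i,\qquad i\in[n],
\end{equation}
and moves to a uniform element of $\mathcal S(\mathbf b)$, a set that contains
$\sigma$. The $L^1$ algorithm has $c_i=i$ and $\lambda_i=2\beta$. The $L^2$
algorithm has $c_i=1$ and $\lambda_i=2\beta i$ once every symbol $j$ is
renamed $n+1-j$. Renaming does not affect total variation distances.

For completeness, we check stationarity. The two parts of a step sample the
two conditional laws of the density on $S_n\times\mathbb{R}^n$ proportional to
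\begin{equation}\label{Joint}
\prod_{i=1}^n e^{-\lambda_ib_i}\,1_{b_i\ge\max\{\sigma(i),c_i\}} .
\end{equation}
The chain therefore preserves the marginal law of $\sigma$, which is
proportional to $\exp(-\sum_i\lambda_i\max\{\sigma(i),c_i\})$. In the $L^1$
case this is $\mathbb{P}_\beta$, because
\begin{equation}\label{Max}
H(\sigma,\tau)=2\sum_{i=1}^n\max\{\sigma(i),\tau(i)\}-n(n+1)
\qquad\text{for all }\sigma,\tau\in S_n,
\end{equation}
as follows from $|x-y|=2\max\{x,y\}-x-y$. In the $L^2$ case, with the original
names restored, it is proportional to $\exp(2\beta\sum_i i\sigma(i))$. This is
$\tilde{\mathbb{P}}_\beta$, because
$\tilde H(\sigma,Id)=2\sum_i i^2-2\sum_i i\sigma(i)$.

\section{Mixing time analysis}\label{Sect.3}

\subsection{Background on mixing time and coupling}\label{Sect.3.1}

We write $\|\mu-\nu\|=\sup_A|\mu(A)-\nu(A)|$ for total variation distance.
The mixing time $t_{mix}(\epsilon)$ is the least $l$ such that, from every
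starting state, the law after $l$ steps is within $\epsilon$ of the stationary
law. We use the coupling inequality \cite[Chapter 4]{LP}: if $X$ and $X'$ are
defined on one probability space and have laws $\mu$ and $\nu$, then
$\|\mu-\nu\|\le\mathbb{P}(X\ne X')$.

\subsection{Mallows permutation models with $L^1$ and $L^2$ distances}
\label{Sect.3.2}

Let $K^l_{\beta,\sigma_0}$ and $\tilde K^l_{\beta,\sigma_0}$ be the laws of
the $L^1$ and $L^2$ algorithms after $l$ steps from $\sigma_0$.

\begin{theorem}\label{Main}
For all $n\ge1$, $\beta>0$, $\sigma_0\in S_n$ and $l\ge0$,
\begin{equation}
\|\tilde K^l_{\beta,\sigma_0}-\tilde{\mathbb{P}}_\beta\|\le n(4\beta n^2)^l,
\qquad
\|K^l_{\beta,\sigma_0}-\mathbb{P}_\beta\|\le n(4\beta n)^l .
\end{equation}
Consequently, with $r=4\beta n^2$ for the $L^2$ model and $r=4\beta n$ for the
$L^1$ model,
\begin{equation}
t_{mix}(\tfrac14)\le\Big\lceil\frac{\log(4n)}{-\log r}\Big\rceil
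\qquad\text{whenever } r<1 .
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Theorems 3.2 and 3.4]{Zho}, where $r<1/4$ is assumed and
the bounds are $2n^2(4r)^l$ and $\lceil\log(8n^2)/(-\log(4r))\rceil$.
\end{remark}

We first write the second part of a step as a deterministic map with a random
input. Let $L=(L_1,\dots,L_n)$, where each \emph{list} $L_j$ is an ordering of
the $n$ places. If $\mathcal S(\mathbf b)\ne\emptyset$, define the
\emph{greedy permutation} $G_L(\mathbf b)$ by the following rule.
\begin{quote}
For $j=n,n-1,\dots,1$, call a place $i$ \emph{available} to $j$ if it is still
vacant and $b_i\ge j$. Put the symbol $j$ at the first available place in
$L_j$.
\end{quote}
When $j$ is placed, all $n-j$ occupied places have $b_i\ge j$. So, whatever
the earlier choices were, the number of available places is
\begin{equation*}
N_j=|\{i:b_i\ge j\}|-(n-j).
\end{equation*}
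Any element of $\mathcal S(\mathbf b)$ puts $j,\dots,n$ at places with
$b_i\ge j$, so $N_j\ge1$ and the rule never gets stuck. Each
$\tau\in\mathcal S(\mathbf b)$ arises from exactly one sequence of available
places. If the lists are independent and uniformly random, this sequence has
probability $\prod_jN_j^{-1}$, and hence $G_L(\mathbf b)$ is uniform on
$\mathcal S(\mathbf b)$.

\begin{lemma}\label{Key}
Suppose that $\mathcal S(\mathbf b)$ and $\mathcal S(\mathbf b')$ are
nonempty. Then for every choice of lists $L$,
\begin{equation}
H\big(G_L(\mathbf b),G_L(\mathbf b')\big)\le 2n\,D(\mathbf b,\mathbf b').
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau=G_L(\mathbf b)$, $\tau'=G_L(\mathbf b')$ and
$m(i)=\max\{\tau(i),\tau'(i)\}$. We claim that $m$ is injective on
$A=\{i:b_i=b_i'\}$.

Suppose that distinct $i,k\in A$ have $m(i)=m(k)=j$. Since $\tau$ and $\tau'$
are injective, we may assume that $\tau(i)=j=\tau'(k)$. Then $b_i'=b_i\ge j$
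and $b_k=b_k'\ge j$, and neither place receives a symbol larger than $j$ in
either run. So both places are available to $j$ in both runs. The first run
shows that $i$ precedes $k$ in $L_j$, and the second shows that $k$ precedes
$i$. This contradiction proves the claim.

It follows that $\sum_{i\in A}m(i)\le n(n+1)/2$. Also
$\sum_{i\notin A}m(i)\le nD(\mathbf b,\mathbf b')$. Now apply (\ref{Max}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
The case $l=0$ is trivial. Consider the chain defined by (\ref{Thr}), and let
$\lambda=\max_i\lambda_i$. We run two copies $(\sigma_l)$ and $(\sigma_l')$
together, the first from $\sigma_0$ and the second from the stationary law.

At step $l\ge1$, draw uniformly random lists $L$ and Poisson processes
$\Pi_1,\dots,\Pi_n$ on $\mathbb{R}$ of rates $\lambda_1,\dots,\lambda_n$, all
independent of each other and of the past. Let the $i$th coordinate of
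$\mathbf b_l$ be the first point of $\Pi_i$ after
$\max\{\sigma_{l-1}(i),c_i\}$, and set $\sigma_l=G_L(\mathbf b_l)$. Obtain
$\mathbf b_l'$ and $\sigma_l'$ from $\sigma_{l-1}'$ with the same $\Pi_i$ and
$L$. The distance from a fixed point to the next point of $\Pi_i$ is
exponential of rate $\lambda_i$, so each copy has the correct transition law.

The two $i$th thresholds can differ only if $\Pi_i$ has a point between
$\sigma_{l-1}(i)$ and $\sigma_{l-1}'(i)$. Given the past, this has probability
at most $\lambda|\sigma_{l-1}(i)-\sigma_{l-1}'(i)|$. Summing over $i$ gives
the first inequality below, and Lemma \ref{Key} gives the second:
\begin{equation*}
\mathbb{E}[D(\mathbf b_l,\mathbf b_l')]
\le\lambda\,\mathbb{E}[H(\sigma_{l-1},\sigma_{l-1}')],\qquad
H(\sigma_l,\sigma_l')\le 2n\,D(\mathbf b_l,\mathbf b_l').
\end{equation*}
Since $H(\sigma_0,\sigma_0')\le n^2$, iterating yields
\begin{equation}\label{Con}
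\mathbb{P}(\mathbf b_l\ne\mathbf b_l')
\le\mathbb{E}[D(\mathbf b_l,\mathbf b_l')]
\le\lambda n^2(2n\lambda)^{l-1}\le n(2n\lambda)^l .
\end{equation}
If $\mathbf b_l=\mathbf b_l'$, then $\sigma_l=\sigma_l'$. The theorem now
follows from the coupling inequality, as $\lambda=2\beta n$ for the $L^2$
model and $\lambda=2\beta$ for the $L^1$ model.
\end{proof}

\begin{remark}
The derivation of (\ref{Con}) used neither the initial laws nor the uniformity
of the lists. It holds for any initial laws and any fixed law of $L$.
\end{remark}

\section{Extension to the two-parameter permutation model}\label{Sect.4}

In view of the last remark, a weight on cycles can be handled by changing only
the law of the lists.

\subsection{The model and the twisted algorithm}\label{Sect.4.1}

Let $C(\sigma)$ be the number of cycles of $\sigma$. The two-parameter model
of \cite{Zho} is
\begin{equation*}
\mathbb{P}_{\beta_1,\beta_2}(\sigma)\propto
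e^{-\beta_1H(\sigma,Id)}\,\theta^{C(\sigma)},\qquad\theta=e^{\beta_2}.
\end{equation*}
Its \emph{twisted algorithm} draws $\mathbf b$ as in (\ref{Thr}), with $c_i=i$
and $\lambda_i=2\beta_1$. It then moves to a sample from the law
$\mathbb{Q}_{\mathbf b}(\tau)\propto\theta^{C(\tau)}$ on
$\mathcal S(\mathbf b)$. Multiplying (\ref{Joint}) by $\theta^{C(\sigma)}$
shows that $\mathbb{P}_{\beta_1,\beta_2}$ is stationary. Let
$K^l_{\beta_1,\beta_2,\sigma_0}$ be the law after $l$ steps from $\sigma_0$.

\subsection{Mixing time of the twisted algorithm}\label{Sect.4.2}

\begin{theorem}\label{Twist}
For all $n\ge1$, $\beta_1>0$, $\beta_2\ge0$, $\sigma_0\in S_n$ and $l\ge0$,
\begin{equation}
\|K^l_{\beta_1,\beta_2,\sigma_0}-\mathbb{P}_{\beta_1,\beta_2}\|
\le n(4\beta_1n)^l .
\end{equation}
In particular, $t_{mix}(\frac14)\le2+\lceil\log_2n\rceil$ if
$\beta_1\le1/(8n)$.
\end{theorem}

\begin{remark}
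In \cite[Theorem 4.1]{Zho}, the bound $n^22^{1-l}$ is proved for
$\beta_1\le c_1^*/n$, $0\le\beta_2\le c_2^*$ and $n\ge N$, with suitable
absolute constants. Theorem \ref{Twist} allows $c_1^*=1/8$, $N=1$ and any
$c_2^*$.
\end{remark}

The thresholds depend on the current state only through the vector
$M(\sigma)=(\max\{\sigma(i),i\})_{i\in[n]}$. So the greedy rule only has to
reproduce the law of this vector.

\begin{lemma}\label{Lists}
Let $\theta\ge1$. There is a law for $L$, depending only on $n$ and $\theta$,
with the following property. If $b_i\ge i$ for all $i$ and $\tau$ has law
$\mathbb{Q}_{\mathbf b}$, then $M(G_L(\mathbf b))$ and $M(\tau)$ have the same
law.
\end{lemma}

\begin{proof}
Consider any random procedure that builds a permutation $\tau$ by putting
$j=n,\dots,1$ at available places, and that satisfies the following condition.
\begin{itemize}
\item[$(*)$] Given the earlier choices, each available place $i<j$ receives
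$j$ with probability $1/(N_j+\theta-1)$.
\end{itemize}
This condition determines the law of $M(\tau)$. Indeed, let
$I_j=\tau^{-1}(j)$ if $\tau^{-1}(j)<j$, and $I_j=0$ otherwise. A place $i<j$
is available to $j$ exactly when $b_i\ge j$ and
$i\notin\{I_{j+1},\dots,I_n\}$. So $(*)$ prescribes the law of $I_j$ given
$I_{j+1},\dots,I_n$. Moreover, $M(\tau)_i=j$ if $I_j=i$, and $M(\tau)_i=i$ if
there is no such $j$. It remains to generate both $\mathbb{Q}_{\mathbf b}$ and
$G_L(\mathbf b)$ by procedures satisfying $(*)$.

\paragraph{Part 1}
For $\mathbb{Q}_{\mathbf b}$ we use the sampler of \cite[Section 4.1]{Zho},
which we verify here. Just before $j$ is placed, draw an arrow $i\to\tau(i)$
from each occupied place. The arrows form disjoint paths and cycles, and they
all point to numbers larger than $j$. Hence $j$ starts a path, possibly of
length zero, that ends at a vacant place $a\ge j$. This place is available,
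since $b_a\ge a$. Putting $j$ at $i$ closes a cycle exactly when $i=a$.

Choose $a$ with weight $\theta$ and each other available place with weight
$1$. Then $(*)$ holds. Each $\tau\in\mathcal S(\mathbf b)$ is produced with
probability $\theta^{C(\tau)}/\prod_j(N_j+\theta-1)$, so the output has law
$\mathbb{Q}_{\mathbf b}$.

\paragraph{Part 2}
We construct the lists independently. For $L_j$, take independent exponential
variables $T_1,\dots,T_n$ of rate $1$ and $T_*$ of rate $\theta-1$, with
$T_*=\infty$ if $\theta=1$. Give the place $i$ the score $T_i$ if $i<j$, and
$\min\{T_i,T_*\}$ if $i\ge j$. List the places by increasing score, breaking
ties by index.

When $j$ is placed, one of the $n-j+1$ places $i\ge j$ is vacant, and hence
available. So, almost surely, an available place $i<j$ is chosen exactly when
$T_i$ is the smallest among $T_*$ and the $N_j$ variables $T_k$ with $k$
available. This has probability $1/(N_j+\theta-1)$, which is $(*)$.
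\end{proof}

\begin{proof}[Proof of Theorem \ref{Twist}]
Let $l\ge1$. Modify the twisted algorithm by moving to $G_L(\mathbf b)$ in
each step, with fresh lists from Lemma \ref{Lists}. By that lemma, the law of
the next threshold vector given the current one is unchanged. Hence, for every
initial law, the $l$th threshold vector has the same law in the twisted chain
as in the modified chain.

The bound (\ref{Con}) applies to the modified chain with $\lambda=2\beta_1$.
So the laws of the $l$th threshold vector, started from $\sigma_0$ and from
$\mathbb{P}_{\beta_1,\beta_2}$, can be coupled to agree outside an event of
probability at most $n(4\beta_1n)^l$. Given this vector $\mathbf b$, the $l$th
state of the twisted chain has law $\mathbb{Q}_{\mathbf b}$. Use a common
sample when the two vectors agree, and apply the coupling inequality.
\end{proof}

\end{document}
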